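\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prob}[thm]{Problem}
\newtheorem{remark}[thm]{Remark}
\newtheorem{question}[thm]{Question}

\newcommand{\LO}{\mathsf{LO}}
\newcommand{\Ch}{\mathsf{C}_2}
\newcommand{\OD}{\mathrm{OD}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\sh}{\operatorname{sh}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\FS}[1]{{=^{+#1}}}
\newcommand{\E}{\mathrel{E}}
\newcommand{\nE}{\not\mathrel{E}}

\title[Ordering the Friedman--Stanley jumps]{Ordering the Friedman--Stanley jumps:\\ a dichotomy for linear orders on quotient spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

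\begin{abstract}
For an analytic equivalence relation $E$, let $\LO(E)$ say that the set of $E$-classes can be linearly ordered. For each $1\leq n\leq\omega$ we determine when $\LO(E)$ implies, over ZF+DC, the same statement for the $n$-th Friedman--Stanley jump $\FS{n}$. This happens exactly when an ordered version of the jump is Borel reducible to $E^n$. Otherwise $\LO(E)$ does not even provide a choice function for pairs of $\FS{n}$-classes. No large cardinals are used.

It follows that: (1) the principles $\LO(\FS{n})$ form a strict hierarchy; (2) ordering the $E$-classes suffices to order the countable sets of reals if and only if $\FS{}$ is Borel reducible to $E$. We also show that the analogue of (2) fails for every $n\geq2$.
\end{abstract}

\maketitle

\section{Introduction}

We study how much of the axiom of choice is needed to linearly order the quotient of a Polish space by a definable equivalence relation. For an analytic equivalence relation $E$ on a Polish space $X$, let $\LO(E)$ be the statement that $X/E$ can be linearly ordered. Let $\Ch(E)$ be the weaker statement that the two-element subsets of $X/E$ have a choice function. The base theory is ZF+DC. Already for eventual equality of binary sequences, either statement produces a set without the Baire property.

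A Borel map $f$ is a \textbf{homomorphism} from $F$ to $E$ if it sends $F$-related points to $E$-related points. It is a \textbf{reduction} if, in addition, the induced map on classes is injective. We write $F\leq_BE$ when a reduction exists. There are two obvious sources of implications between ordering principles. If $F\leq_BE$, then $\LO(E)$ implies $\LO(F)$. Also, for $n\leq\omega$, the lexicographic order shows that $\LO(E)$ implies $\LO(E^n)$, where $E^n$ is the product of $n$ copies of $E$.

Let $H_0=\mathcal P(\omega)$, let $H_{n+1}$ be the set of countable subsets of $H_n$, and let $H_\omega=\prod_{n<\omega}H_n$. Members of $H_n$ are coded by reals, through nested enumerations. The relation of coding the same member is the $n$-th \textbf{Friedman--Stanley jump} $\FS{n}$ of \cite{FS89}. (The usual definition omits the empty set, which makes no difference up to bireducibility.) We write $\FS{}$ for $\FS{1}$.

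Since $E$ may involve a real parameter, we compare statements as follows. Work in a universe $V$ of ZFC. An \textbf{extension} is a transitive model of ZF+DC lying between $V$ and a set-generic extension of $V$. One statement \textbf{implies} another \textbf{over ZF+DC} if the implication holds in every extension. An implication which fails in this sense is, in particular, not provable in ZF+DC.

\begin{prob}\label{prob}
For which $E$ does $\LO(E)$ imply $\LO(\FS{n})$ over ZF+DC? For example, if the countable sets of reals can be linearly ordered, can the countable sets of countable sets of reals?
\end{prob}

We solve this for all $n\leq\omega$. The closest earlier work is the following.
\begin{itemize}
\item Larson and Zapletal \cite{LZ20} developed balanced forcing in order to separate statements of this kind over ZF+DC. Their posets include one which adds a linear order of a given Borel quotient.
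\item Zapletal \cite{Zap26} gives a version of that poset for an arbitrary set. He also shows that a Hamel basis is consistent with the failure of $\LO(c_0)$. Fatalini and Serafin \cite{FaS26} obtain total extensions of many Borel preorders without ultrafilters, and replace the Solovay model by a Cohen extension to avoid an inaccessible cardinal.
\item That every set can be linearly ordered does not imply choice \cite{Mos39,HL71}, even with DC \cite{Pin77,HS25}. See \cite{YZ26} for a recent treatment of linear orderability in permutation models.
\end{itemize}
Problem~\ref{prob} belongs to the program of \cite{LZ20}. We have not seen it stated in print, and we know of no published separation between $\LO(\FS{})$ and $\LO(\FS{2})$.

\begin{remark}
The natural guess is that the implication holds only when $\FS{n}\leq_BE^\omega$. This guess is wrong. A linear order of $H_{n-1}$ induces an order on each member of $H_n$. So it is enough to order the \emph{ordered} members of $H_n$, and these form a strictly simpler quotient.
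\end{remark}

The relation $L_n$, defined in Section~\ref{sec:Ln}, is the version of $\FS{n}$ in which every level comes with a linear order. With this correction the guess becomes true.

\begin{thm}\label{thm:main}
Let $E$ be an analytic equivalence relation and let $1\leq n\leq\omega$. Exactly one of the following holds.
\begin{itemize}
\item $L_n\leq_BE^n$. In this case $\LO(E)$ implies $\LO(\FS{n})$ over ZF+DC.
\item There is an extension in which $\LO(E)$ holds and $\Ch(\FS{n})$ fails.
\end{itemize}
\end{thm}

The consequences stated in the abstract are derived in Section~\ref{sec:cor}. Section~\ref{sec:plan} outlines the proof. Section~\ref{sec:generic} introduces a Baire category condition on $E$. When the condition fails, Section~\ref{sec:model} builds the extension. When it holds, Sections~\ref{sec:overlaps}--\ref{sec:proof} build the reduction.

\subsection{The definition of $L_n$}\label{sec:Ln}

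\begin{defn}
Let $1\leq n<\omega$ and $A_0=\omega$. A \textbf{tower} of height $n$ is a sequence $T=(A_k,<_k)_{1\leq k\leq n}$, where $A_k$ is a countable, possibly empty, set of subsets of $A_{k-1}$, and $<_k$ is a linear order of $A_k$. We treat the levels $A_k$ as disjoint.

A \textbf{code} for $T$ is a copy of the structure $(A_0,\dots,A_n,\in,<_1,\dots,<_n)$ in which $A_0$ is kept fixed and each other level is replaced by a subset of $\omega$. The codes form a standard Borel space, and $L_n$ is the relation of coding the same tower. Let $L_\omega=\prod_{1\leq n<\omega}L_n$.
\end{defn}

By induction on the level, equality of the coded elements is Borel. So $L_n$ is Borel.

\begin{lemma}\label{lem:basic}
Let $1\leq n\leq\omega$.
\begin{enumerate}
\item $L_n\leq_B\FS{n}$, and $\FS{}\leq_BL_1$.
\item (ZF+DC) $\LO(L_n)$ is equivalent to $\LO(\FS{n})$.
\end{enumerate}
\end{lemma}
\begin{proof}
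The case $n=\omega$ follows from the finite cases by taking products, so let $n<\omega$.

(1) There are injections $H_k^2\to H_k$ and $H_k\to H_{k+1}$ which are Borel in the codes. For the first, interleave when $k=0$ and take a tagged union when $k>0$. For the second, take singletons. A tower is determined by the sets $\{(a,b):a\leq_kb\}$, so it can be coded by a member of $H_n$. Equipping a set of reals with the lexicographic order reduces $\FS{}$ to $L_1$.

(2) One direction follows from (1). Assume $\LO(L_n)$. Padding with empty levels gives $\LO(L_k)$ for $k<n$, so by induction we may fix linear orders of $H_0,\dots,H_{n-1}$. Send $a\in H_n$ to the tower with $A_n=a$ and $A_k=\bigcup A_{k+1}$ for $1\leq k<n$, with the induced orders. This map is injective.
\end{proof}

\begin{prop}\label{prop:strict}
$\FS{2}$ is not Borel reducible to $L_\omega$.
\end{prop}
The proof is in Section~\ref{sec:strict}.

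\subsection{Consequences}\label{sec:cor}

We use the following facts about virtual classes; see \cite[Chapter~2]{LZ20} and \cite{URL17}. A \textbf{virtual class} of $E$ is given by a poset and a name for a point whose $E$-class does not depend on the generic filter. A Borel reduction induces an injection on virtual classes. For finite $n$, the virtual classes of $E^n$ are the $n$-tuples of virtual classes of $E$, and $\FS{n}$ has exactly $\beth_{n+1}$ virtual classes.

\begin{cor}
Let $1\leq n<\omega$. If $E$ has fewer than $\beth_{n+1}$ virtual classes, then $\LO(E)$ does not imply $\Ch(\FS{n})$ over ZF+DC. In particular, $\LO(\FS{(n-1)})$ does not imply $\Ch(\FS{n})$.
\end{cor}
\begin{proof}
Put $A_k=\mathcal P^k(\omega)$ for $k<n$, let $A_n$ be any subset of $\mathcal P^n(\omega)$, and order the levels. This is a tower after a collapse. So $L_n$ has at least $\beth_{n+1}$ virtual classes, and $L_n\not\leq_BE^n$.
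\end{proof}

\begin{cor}
$\LO(E)$ implies $\LO(\FS{})$ over ZF+DC if and only if $\FS{}\leq_BE$. On the other hand, for $2\leq n\leq\omega$ there is a Borel $E$ such that $\LO(E)$ is equivalent to $\LO(\FS{n})$ although $\FS{2}\not\leq_BE^\omega$.
\end{cor}
\begin{proof}
The first statement is the case $n=1$ of the theorem. For the second take $E=L_n$. Then $E^\omega\leq_BL_\omega$, so Lemma~\ref{lem:basic} and Proposition~\ref{prop:strict} apply.
\end{proof}

We do not treat the jumps beyond $\omega$.

\begin{question}
Does Theorem~\ref{thm:main} extend to all countable ordinals?
\end{question}

\section{The plan of the proof, and two obstacles}\label{sec:plan}

To refute $\Ch(\FS{n})$ we split the top level of a generic tower into two pieces, and look for a symmetry which exchanges them. Generic towers without orders are due to Monro \cite{Mon73}, and Shani \cite{Sha21} connected them with the jumps. The symmetry has to preserve a linear order of all the $E$-classes definable from the tower and its elements. This is the first obstacle, since in Monro's tower the second level has no such order. We therefore add a generic order to each level. The argument then works unless some definable $E$-class depends on the splitting.

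In that case we obtain a Borel map from generic towers to $X$ which depends on the top level. To turn it into a reduction we must replace an arbitrary tower by a generic one, without choosing enumerations. For towers without orders this was done by Kanovei, Sabok and Zapletal \cite[Theorem~6.24]{KSZ13} when $n=1$, and by Shani \cite{Sha24} in general.

The second obstacle is that two input towers may order their common elements in continuum many essentially different ways. The two outputs must be jointly generic, and we can prepare for only countably many configurations. The construction in Section~\ref{sec:construction} makes a single disagreement between the input orders spread everywhere, so that only finitely many configurations arise.

\section{Generic towers}\label{sec:generic}

Fix $1\leq n<\omega$ and an analytic equivalence relation $E$ on a nonempty Polish space $X$. We use the presentation of the jumps from \cite{Sha24}, with ordered index sets.

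Let $I_0=\omega$, let $I_1,\dots,I_n$ be disjoint copies of $(\mathbb Q,<)$, and let $I=I_1\cup\dots\cup I_n$. Color $I_n$ by $0$ and $1$ so that both colors are dense. A \textbf{bit} is a pair $(i,j)\in I_k\times I_{k-1}$. Let $\Omega$ be the Cantor space of functions from bits to $2$. For $g\in\Omega$, the \textbf{row} of $i$ is $g(i,\cdot)$. Put
\[
a^g_j=j\ \text{ for }j\in I_0,\qquad a^g_i=\{a^g_j:g(i,j)=1\}\ \text{ for }i\in I.
\]
Call $g$ \textbf{rich} if the rows of $I_1$ are distinct and the following holds for $1\leq k\leq n$. Every nonempty open interval of $I_k$ contains an index, of either color when $k=n$, whose bits with finitely many given indices of the adjacent levels take any prescribed values. Rich points are comeager. If $g$ is rich then $i\mapsto a^g_i$ is injective on each level, and transporting the orders gives a tower $T^g$. Its top level is the union of two color classes $Y^g_0,Y^g_1\in H_n$.

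Let $\Delta=\prod_{k=1}^n\mathrm{Aut}(I_k,<)$, regarded as a Polish group of permutations of the discrete set $I$, fixing $I_0$. It acts on $\Omega$ on the right by $(g\gamma)(i,j)=g(\gamma i,\gamma j)$, and $a^{g\gamma}_i=a^g_{\gamma i}$. Two rich points give the same tower exactly when they lie in the same orbit. Let $\Gamma\leq\Delta$ be the subgroup which preserves the colors, and let $\Gamma'$ be the coset which exchanges them. For finite $s\subseteq I$, let $\Gamma_s$ be the pointwise stabilizer of $s$ in $\Gamma$.

For $D\subseteq I$, write $g\equiv_Dg'$ if $g$ and $g'$ differ only in the rows of $I_n\setminus D$. Let $\Omega^{[D]}$ be the space of such pairs. A bit is \textbf{based on} $s$ if both of its indices are in $s\cup I_0$. A basic open set is based on $s$ if it constrains only such bits. The two coordinates of a pair in $\Omega^{[s]}$ agree on these bits.

\begin{defn}\label{def:detect}
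$E$ \textbf{detects level $n$} if there are a finite $s\subseteq I$ and a Borel $f\colon\Omega\to X$ such that
\begin{enumerate}
\item[(i)] $f(g)\E f(g\gamma)$ for comeager many $(g,\gamma)\in\Omega\times\Gamma_s$;
\item[(ii)] $f(g)\nE f(g')$ for nonmeager many $(g,g')\in\Omega^{[s]}$.
\end{enumerate}
\end{defn}

Category quantifiers preserve analytic and coanalytic sets \cite[29.22]{Kec95}. So detection is a $\Sigma^1_2$ property of a code for $E$, and it is absolute to generic extensions.

\begin{lemma}\label{lem:01}
Let $B$ be a subset of $\Omega$, or of $\Omega^{[s]}$, with the Baire property. Suppose that each $\gamma\in\Gamma_s$, acting diagonally in the second case, preserves $B$ modulo a meager set. Then, modulo a meager set, $B$ is a union of basic open sets based on $s$.
\end{lemma}
\begin{proof}
Suppose $B$ is comeager in a basic open set $O$. Let $U\supseteq O$ keep only the constraints based on $s$. Every other constraint involves an index in $I\setminus s$, and $\Gamma_s$ can move these indices off any finite set. So each nonempty basic open subset of $U$ meets a translate of $O$, and $B$ is comeager in $U$.
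\end{proof}

\subsection{Proof of Proposition~\ref{prop:strict}}\label{sec:strict}

Take $n=2$, and let $\Sigma=\mathrm{Sym}(I_1)\times\mathrm{Sym}(I_2)$ act on $\Omega$ by the same formula. The set $A^g_2=\{a^g_i:i\in I_2\}$ is $\Sigma$-invariant. So a Borel homomorphism from $\FS{2}$ to $L_k$ assigns to each $g$ a code for a tower $S(g)$, with $S(g\gamma)=S(g)$ for $\gamma\in\Sigma$. We find a comeager set $C$ such that $S(g)=S(g')$ whenever $g,g'\in C$ and $g\equiv_\emptyset g'$. This suffices. Indeed, it applies to every coordinate of a homomorphism to $L_\omega$, while $A^g_2\neq A^{g'}_2$ for comeager many pairs in $\Omega^{[\emptyset]}$.

Let $x_{j,m}(g)$ be the member of level $j$ of $S(g)$ which has number $m$ in the code, if there is one. Let $\sigma$ be a finite part of a member of $\Sigma$. Let $\nu(g)$ be the value taken by $x_{j,m}(g\gamma)$ for comeager many $\gamma\supseteq\sigma$, if there is one. Call $\nu$ a \textbf{term} of level $j$, and call any finite $s\supseteq\operatorname{ran}\sigma$ a \textbf{support} of it. A term is invariant under the pointwise stabilizer of its support, and $g\mapsto\nu(g\delta)$ is again a term for $\delta\in\Sigma$. By the Baire category theorem, each member of each level of $S(g)$ is the value of a term.

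The statements ``$\nu(g)$ is defined'', ``$\mu(g)\in\nu(g)$'' and ``$\mu(g)<\nu(g)$'' are Borel. By Lemma~\ref{lem:01} there is a comeager set $C$ of rich points on which, for terms with support $s$, their truth depends only on the bits based on $s$. We may take $C$ invariant under finitely supported permutations.

Let $\nu$ have support $s$ and be defined at $g\in C$. Let $\tau$ transpose $i\in s\cap I_2$ with some $i'\in I_2\setminus s$ whose row agrees with that of $i$ on $s\cap I_1$. Then $g$ and $g\tau$ agree on the bits based on $s\cup\{i'\}$. So $\nu(g)<\nu(g\tau)$ if and only if $\nu(g\tau)<\nu(g)$. Hence
\begin{equation}\label{eq:swap}
\nu(g\tau)=\nu(g).
\end{equation}

We show by induction on the level of $\nu$ that $\nu(g)=\nu(g')$ whenever $g\equiv_\emptyset g'$ are in $C$ and agree on the bits based on a support $s$ of $\nu$. Level $0$ is trivial. Suppose $\mu(g)\in\nu(g)$, and let $t\supseteq s$ support $\mu$. By richness there is a product $\delta$ of disjoint transpositions, each exchanging a member of $t\cap I_2$ with an index outside $t$, such that $g'\delta$ and $g$ agree on the bits based on $t$. By induction and \eqref{eq:swap},
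\[
\mu(g)=\mu(g'\delta)\in\nu(g'\delta)=\nu(g').
\]
The reverse inclusion is symmetric.

Finally let $g\equiv_\emptyset g'$ be any points of $C$. Given two terms defined at $g$, choose $\delta$ as above for a common support. The terms have the same values, in the same order, at $g$ and at $g'\delta$. As $S(g'\delta)=S(g')$, it follows by symmetry that $S(g)=S(g')$. \qed

\section{A model with no choice from pairs}\label{sec:model}

\begin{thm}\label{thm:model}
If $E$ does not detect level $n$, then there is an extension in which $\LO(E)$ holds and $\Ch(\FS{n})$ fails.
\end{thm}

\subsection{The model}
Let $V[K]$ be obtained by adding $\omega_1$ Cohen reals. All points considered in this section belong to $V[K]$, and \textbf{generic} means Cohen generic. We use two standard facts, valid for every real $y$. The second follows from the first and the homogeneity of the forcing.
\begin{enumerate}
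\item[(C1)] $V[K]$ is an extension of $V[y]$ by $\omega_1$ Cohen reals. In particular every real lies in $V[y][h]$ for some $h\in2^\omega$ generic over $V[y]$.
\item[(C2)] Let $x$ be generic over $V[y]$ in a Polish space coded in $V[y]$. If $V[K]$ satisfies a statement about $x$ with parameters in $V[y]$, then it satisfies the same statement about all $V[y]$-generic points in some neighborhood of $x$.
\end{enumerate}
A property holds for \textbf{almost all} points of a nonempty Polish space if, for some real $y$ coding the space, it holds for all points generic over $V[y]$. This defines a proper filter, which is preserved by homeomorphisms.

Recall that $V$ is definable in $V[K]$ from a parameter in $V$ \cite{Lav07}. Let $W$ be the class of sets hereditarily definable in $V[K]$ from reals and members of $V$. Every countable sequence of members of $V$ lies in some $V[y]$. Hence $W$ is closed under countable sequences and satisfies ZF+DC.

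In $W$, let $P$ be the set of linear orders on well-orderable subsets of $X/E$, ordered by reverse extension, as in \cite[Section~3]{Zap26}. It is $\sigma$-closed. So a $P$-generic extension $W[G]$ satisfies ZF+DC, has no new reals, and satisfies $\LO(E)$. Two conditions which agree on the intersection of their domains are compatible, since linear orders can be amalgamated.

Suppose towards a contradiction that $p\in P$ forces that $\tau$ is a choice function on $[H_n]^2$. Replacing $V$ by a suitable $V[y]$ does not change $W$. So we may assume that $p$, $\tau$ and a well-order of $\dom p$ are definable from members of $V$. Choose $\lambda>\omega+\omega$ such that every condition, together with some well-order of its domain, is ordinal definable from a real and a member of $V_\lambda$. Fix $z\in V$ from which all these objects, as well as $V$, $E$, the index sets and a well-order of $V_\lambda$, are definable.

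From now on \textbf{definable} means ordinal definable from $z$ in $V[K]$. We write $\OD(x)$ for the class of sets definable from $x$. It has a canonical well-order, uniformly in $x$.

Fix $g\in\Omega$ generic over $V$, and let $T=T^g$. The letters $F,F'$ range over finite subsets of $A_1\cup\dots\cup A_n$, the union of the levels of $T$.

\subsection{Least supports}
The \textbf{$m$-type} of a tuple from $T$ records the levels of its entries, the equality, order and membership relations between them, and the intersection of each entry of level $1$ with $m$.

\begin{lemma}\label{lem:cont}
If a definable property holds of $(T,\bar a)$, then for some $m$ it holds of $(T,\bar b)$ for all $\bar b$ with the same $m$-type as $\bar a$.
\end{lemma}
\begin{proof}
Let $\bar a=a^g_{\bar\imath}$. By (C2), for some finite $u\subseteq g$ the property holds of $(T^{g'},a^{g'}_{\bar\imath})$ for all generic $g'\supseteq u$. Extend $\bar\imath$ to a tuple $\bar\imath^+$ containing all the indices from $I$ which occur in $u$. Let $m$ exceed all those from $I_0$.

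Let $\bar b=a^g_{\bar\jmath}$ have the $m$-type of $\bar a$. By richness, extend $\bar\jmath$ to $\bar\jmath^+$ so that $a^g_{\bar\jmath^+}$ has the $m$-type of $a^g_{\bar\imath^+}$. Take $\delta\in\Delta\cap V$ sending $\bar\imath^+$ to $\bar\jmath^+$. Then $g\delta$ is generic and extends $u$, while $T^{g\delta}=T$ and $a^{g\delta}_{\bar\imath}=\bar b$.
\end{proof}

The next lemma is the least support property of the models in \cite{Mos39,HL71}, adapted to towers.

\begin{lemma}\label{lem:support}
$\OD(T,F)\cap\OD(T,F')\subseteq\OD(T,F\cap F')$.
\end{lemma}
\begin{proof}
Let $\bar a,\bar b$ list $F,F'$, by level and then in increasing order. Suppose $x=\phi(T,\bar a)=\psi(T,\bar b)$ for definable functions $\phi,\psi$. Let $m$ be given by Lemma~\ref{lem:cont} for the equation $\phi(T,\bar a)=\psi(T,\bar b)$. Let $Z$ be the set of tuples which have the $m$-type of $\bar a$ and agree with $\bar a$ at the entries from $F\cap F'$. Since $Z\in\OD(T,F\cap F')$, it is enough to show that $\phi(T,\cdot)$ is constant on $Z$.

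Call $\bar a',\bar a''\in Z$ \textbf{close} if the closed intervals with endpoints $a'_j,a''_j$ are pairwise disjoint as $j$ varies. In that case there is one tuple $\bar b'$ such that both $(\bar a',\bar b')$ and $(\bar a'',\bar b')$ have the $m$-type of $(\bar a,\bar b)$. Keep the entries from $F\cap F'$, and use richness to choose the others, one at a time, in the appropriate gaps between the intervals. The membership requirements are consistent, because an element occurring in both $\bar a'$ and $\bar a''$ occurs at the same position. Thus close tuples give the same value of $\phi$.

Now let $\bar a',\bar a''\in Z$ be arbitrary. The set $F\cap F'$ cuts the levels into finitely many open intervals. Suppose one of them contains $r$ entries of each tuple. Choose nonempty open subintervals $O_1<\dots<O_r$ below all these entries. From left to right, replace the $r$ entries of $\bar a'$ by members of $O_1,\dots,O_r$, preserving the $m$-type. Each replacement produces a tuple close to the previous one. Do this in every interval, and do the same for $\bar a''$. The two resulting tuples are close.
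\end{proof}

Let $\mathcal D(T)$ be the set of $E$-classes which lie in $\OD(T,F)$ for some $F$. By the lemma each has a least such $F$, its support. Compare two classes first by their supports, using the lexicographic order on increasing enumerations, and then by the canonical well-order of $\OD(T,F)$. Note that $\dom p\subseteq\mathcal D(T)$. Move $\dom p$ to the beginning and order it by $p$. This gives a linear order $q(T)$ of $\mathcal D(T)$, uniformly definable from $T$. Its domain is contained in $\OD(g)$ and so is well-orderable. Thus $q(T)$ is a condition extending $p$.

\subsection{Exchanging the colors}
The next lemma is the only use of the hypothesis on $E$.

\begin{lemma}\label{lem:colors}
Every $E$-class in $\OD(T,Y^g_0,F)$ belongs to $\mathcal D(T)$.
\end{lemma}
\begin{proof}
Write $F=\{a^g_i:i\in s\}$, and let the class be $\phi(T,Y^g_0,F)$ with $\phi$ definable. Put
\[
c(g')=\phi\bigl(T^{g'},Y^{g'}_0,\{a^{g'}_i:i\in s\}\bigr)
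\]
if $g'$ is rich and this is an $E$-class. Otherwise let $c(g')$ be a fixed definable class. Then $c$ is definable and $\Gamma_s$-invariant.

There is a Borel $f_0\colon\Omega\times2^\omega\to X$, coded in $V$, with $f_0(g',h)\in c(g')$ for all generic pairs $(g',h)$. Indeed, for generic $g'$, by (C1) some member of $c(g')$ is the value of a Borel function from $V$ at a generic pair $(g',h)$. By (C2) this function works on a basic box $[u]\times[v]$ around the pair. Composing with $h\mapsto v^\frown h$, we may assume that $v$ is empty. The $u$ obtained in this way are dense, and we glue along a maximal antichain in $V$.

Fix $h$ generic over $V[g]$, and let $f=f_0(\cdot,h)$. If $(g',\gamma)\in\Omega\times\Gamma_s$ is generic over $V[h]$, then so are $g'$ and $g'\gamma$, and hence $f(g')\E f(g'\gamma)$. So Definition~\ref{def:detect}(i) holds in $V[h]$. By absoluteness of detection, (ii) fails there. Therefore $f(g')\E f(g'')$ for all pairs in $\Omega^{[s]}$ generic over $V[h]$. In particular, $c$ takes the value $c(g)$ at almost all points of the $\equiv_s$-class of $g$.

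Let $g'$ be any rich point with $T^{g'}=T$ and $\{a^{g'}_i:i\in s\}=F$. Then $g'=g\delta$ for some $\delta\in\Delta$ fixing $s$ pointwise. Let $\gamma\in\Gamma_s$ agree with $\delta$ below level $n$ and be the identity on $I_n$. Then $g\gamma\equiv_sg'$. So $\gamma$ maps the $\equiv_s$-class of $g$ homeomorphically onto that of $g'$, preserving $c$. Hence, for every such $g'$, the value of $c$ at almost all points of its $\equiv_s$-class is $c(g)$. This defines $c(g)$ from $T$ and $F$.
\end{proof}

\begin{lemma}\label{lem:intersect}
Let $h$ be a real, and let $(\gamma,h')\in\Gamma'\times2^\omega$ be generic over $V[g,h]$. Every $E$-class in $\OD(g,h)\cap\OD(g\gamma,h')$ belongs to $\mathcal D(T)$.
\end{lemma}
\begin{proof}
Let $x=\phi(g,h)=\psi(g\gamma,h')$, with $\phi,\psi$ definable. By (C2) there are finite $s\subseteq I$ and $v\subseteq h'$ such that $\psi(g\gamma\eta,h'')=x$ for almost all $(\eta,h'')\in\Gamma_s\times[v]$. The same then holds with $g\gamma$ replaced by any point of its $\Gamma_s$-orbit. So $x$ is definable from that orbit.

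Put $F=\{a^g_{\gamma i}:i\in s\}$. The orbit is the set of rich $g'$ with $T^{g'}=T$, $Y^{g'}_1=Y^g_0$ and $\{a^{g'}_i:i\in s\}=F$. Thus $x\in\OD(T,Y^g_0,F)$, and Lemma~\ref{lem:colors} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:model}]
We finish with a balance argument in the manner of \cite{LZ20}. Choose $r\leq q(T)$ and $\epsilon<2$ with
\[
r\Vdash\tau(\{Y^g_0,Y^g_1\})=Y^g_\epsilon.
\]
By (C1) and the choice of $z$, there is $h$ generic over $V[g]$ such that $r$ and a well-order of its domain lie in $\OD(g,h)$. Write $r=\rho(g,h)$ with $\rho$ definable. By (C2) there are finite $u\subseteq g$ and $v\subseteq h$ such that, for every generic pair $(g',h')$ extending them, $\rho(g',h')$ is a condition which
\begin{itemize}
\item extends $q(T^{g'})$,
\item has domain contained in $\OD(g',h')$, and
\item forces that $\tau(\{Y^{g'}_0,Y^{g'}_1\})=Y^{g'}_\epsilon$.
\end{itemize}

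By richness, $\{\gamma\in\Gamma':u\subseteq g\gamma\}$ is a nonempty open set. Take $(\gamma,h')$ generic over $V[g,h]$, with $\gamma$ in this set and $v\subseteq h'$. Then $g$, and hence $g\gamma$, is generic over $V[\gamma,h']$. So $(g\gamma,h')$ is generic over $V$. We have $T^{g\gamma}=T$ and $Y^{g\gamma}_\epsilon=Y^g_{1-\epsilon}$. Therefore $r'=\rho(g\gamma,h')$ extends $q(T)$ and forces that $\tau$ makes the opposite choice.

By Lemma~\ref{lem:intersect}, $\dom r\cap\dom r'=\mathcal D(T)$, and on this set both orders equal $q(T)$. So $r$ and $r'$ are compatible, a contradiction.
\end{proof}

\section{Overlaps}\label{sec:overlaps}

Assume now that $s$ and $f$ witness that $E$ detects level $n$. Fix a dense $G_\delta$ set $C\subseteq\Omega$ such that each $g\in C$ satisfies $f(g)\E f(g\gamma)$ for comeager many $\gamma\in\Gamma_s$. Since two comeager sets meet,
\begin{equation}\label{eq:hom}
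f(g)\E f(g\delta)\quad\text{whenever }\delta\in\Gamma_s\text{ and }g,g\delta\in C.
\end{equation}
By Lemma~\ref{lem:01}, fix a nonempty basic open $U\subseteq\Omega$, based on $s$, such that
\begin{equation}\label{eq:U}
f(g)\nE f(g')\quad\text{for comeager many }(g,g')\in\Omega^{[s]}\cap U^2.
\end{equation}

An \textbf{overlap} is an injection $\theta\colon D\to I_n$, where $s\cap I_n\subseteq D\subseteq I_n$, which is the identity on $s\cap I_n$. It need not preserve the order. It is \textbf{proper} if the points of $I_n\setminus D$ of each color are dense in $I_n$. Let $\Omega_\theta$ be the space of pairs $(g_1,g_2)$ which have the same rows below level $n$, and in which, for $i\in D$, the row of $i$ in $g_1$ equals the row of $\theta i$ in $g_2$.

The next lemma adapts a two-step exchange argument from \cite[Theorem~6.24]{KSZ13} and \cite[Section~7]{Sha24}.

\begin{lemma}\label{lem:overlap}
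If $\theta$ is proper, then $f(g_1)\nE f(g_2)$ for comeager many $(g_1,g_2)\in\Omega_\theta\cap U^2$.
\end{lemma}
\begin{proof}
Otherwise $f(g_1)\E f(g_2)$ holds comeagerly in a basic open subset of $\Omega_\theta\cap U^2$. Let $O\subseteq U$ be its first projection. Let $C_1$ be the set of $g_1\in O$ for which the relation holds for comeager many $g_2$ in the section of this basic open set. By the Kuratowski--Ulam theorem, $C_1$ is comeager in $O$. The section depends only on the $\equiv_D$-class of $g_1$. So any two $\equiv_D$-related points of $C_1$ have $E$-related images.

Let $Z$ be the finite set of $i\in I_n$ whose rows are constrained by $O$, and let $R=(D\cup Z)\setminus s$. There is $\gamma\in\Gamma_s$, equal to the identity below level $n$, with $\gamma R\cap R=\emptyset$. Build it back and forth, always choosing the new image or preimage outside $R$. This is possible because $\theta$ is proper.

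Let $O'=\{g:g\gamma\in O\}$ and $C_2=\{g\in C:g\gamma\in C\cap C_1\}$. Then $C_2$ is comeager in $O'$. By \eqref{eq:hom}, any two $\equiv_{\gamma D}$-related points of $C_2$ have $E$-related images. The sets $O$ and $O'$ impose the same constraints below level $n$ and on the rows of $s$, and otherwise they constrain different rows. So $O\cap O'\neq\emptyset$.

For $(g,g')\in\Omega^{[s]}\cap(O\cap O')^2$, let $g''$ take the rows of $D$ from $g$ and all other rows from $g'$. Then $g\equiv_Dg''\equiv_{\gamma D}g'$. Each of $g,g',g''$ is a coordinate projection of the pair. So for comeager many pairs all three lie in $C_1\cap C_2$, and then $f(g)\E f(g'')\E f(g')$. This contradicts \eqref{eq:U}.
\end{proof}

\section{The main construction}\label{sec:construction}

To each tower $T$ of height $n$ we assign ordered sets $J_1(T),\dots,J_n(T)$ and bits between them. The way the bits are chosen is taken from \cite[Section~4]{Sha24}: the new indices are finite strings, and a bit is read from a fixed table according to the incidences between two strings. What we add is the order, and the analysis of pairs in Section~\ref{sec:pairs}.

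\subsection{Nodes}
A \textbf{letter} of level $j\geq1$ is a pair $(a,b)\in A_j^2$ with $a\leq_jb$. The set of letters of level $j$ determines $(A_j,<_j)$. Let $\Lambda_k(T)$ consist of the integers and the letters of levels at most $k$, and call its members \textbf{symbols}. Order the letters by level and then lexicographically, and place them all between $-1$ and $0$.

\begin{defn}
A \textbf{node} of level $k$ is a tuple $w=(k,c,d,\pi,\pi',m)$, where $c,d\in\Lambda_k(T)$, where $\pi,\pi'$ are finite words over $\Lambda_k(T)$, and where $m=m_w\in\omega$. Its \textbf{color} is $m\bmod2$. Its \textbf{text} is the word $c\,d\,\pi\,\pi'\,|\pi|\,|\pi'|$. Its \textbf{address} is the infinite word
\[
\rho\ \,c\,d\,\pi\,\pi'\,|\pi|\,|\pi'|\ (m+1)\ 0\,0\,0\cdots,
\qquad\text{where }\rho=\begin{cases}\pi&\text{if }c\leq d,\\ \pi'&\text{if }c>d.\end{cases}
\]
Reading backwards from the last symbol different from $0$ recovers the node. Let $J_k(T)$ be the set of nodes of level $k$, ordered lexicographically by address.
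\end{defn}

For the rest of this section, $T_1$ and $T_2$ are towers of height $n$, possibly equal, with the same ordered levels below $n$. A symbol is \textbf{common} if it lies in $\Lambda_n(T_1)\cap\Lambda_n(T_2)$. A word is common if all its symbols are.

Fix a level $k$, a color, and $c,d,\pi,\pi'$ over $\Lambda_k(T_l)$ for one $l\in\{1,2\}$. The \textbf{box} $B(c,d,\pi,\pi')$ is the set of nodes $(k,c,d,\pi\xi,\pi'\xi,m)$ of that color, where $\xi$ is a common word over $\Lambda_k(T_l)$. Write $B(\pi)$ for $B(0,0,\pi,\pi)$. The address of every node in $B(\pi)$ begins with $\pi$.

\begin{remark}\label{rem:adjacent}
Let $t\subseteq J_k(T_l)$ be finite and $x\in t$. If $\rho$ is a long enough initial segment of the address of $x$, then $B(\rho^\frown(-1))$ and $B(\rho^\frown1)$ lie in the intervals determined by $t$ immediately below and above $x$. So $J_k(T_l)$ is dense without endpoints, and every nonempty open interval contains a box $B(\pi)$ of either color.
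\end{remark}

\subsection{Bits}
Let $v$ and $w$ be nodes of levels $k+1$ and $k$. The \textbf{shape} $\sh(v,w)$ records the following about their texts:
\begin{itemize}
\item their lengths;
\item the positions and values of the integers, and the levels of the letters;
\item all equality and membership relations between the coordinates of the letters.
\end{itemize}
It does not record the orders. The set $\mathrm{Sh}$ of all possible shapes is countable.

Fix $\alpha\colon\mathrm{Sh}\times\omega\times\omega\to2$ and strings $\sigma_m\in2^{<\omega}$ with the following property. For any finite partial functions $\eta,\eta'$ from $\mathrm{Sh}\times\omega$ to $2$ and any $\sigma\in2^{<\omega}$, there is an $m$, of either parity, such that
\begin{equation}\label{eq:alpha}
\alpha(S,m,j)=\eta(S,j),\qquad\alpha(S,j,m)=\eta'(S,j),\qquad\sigma_m=\sigma,
\end{equation}
wherever the right-hand sides are defined. To obtain these, meet the countably many requirements one at a time, each with a new large $m$.

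The possible nodes of level $1$, over all towers, form a standard Borel space. Let $\iota$ be a Borel injection of it into a Cantor set $M\subseteq2^\omega$, which will be chosen in Section~\ref{sec:proof}. For a node $w$ of level $1$, let $b(w,\cdot)\in2^\omega$ be $\iota(w)$ with an initial segment overwritten by $\sigma_{m_w}$. For nodes $v,w$ of levels $k+1$ and $k\geq1$, let
\[
b(v,w)=\alpha(\sh(v,w),m_v,m_w).
\]
These values depend only on the nodes, not on the tower containing them.

\begin{lemma}\label{lem:free}
Every box of level $k$ contains a node $w$ such that $b(w,u)$ and $b(v,w)$ take any prescribed values, for finitely many given nodes $u$ of level $k-1$ and $v$ of level $k+1$. The given nodes may come from either tower. When $k=1$, the $u$ are natural numbers.
\end{lemma}
\begin{proof}
Let $\xi$ list all letters of level at most $k$ which occur in the given nodes. If $k<n$, then for any two distinct sets of level $k+1$ occurring in them, choose $a\in A_k$ in their symmetric difference and add $(a,a)$ to $\xi$. All these letters have level below $n$, so $\xi$ is common.

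Consider the nodes $w$ of the box with this $\xi$. They have a common text, which contains $\xi$. We claim that distinct given nodes $v$ yield distinct pairs $(\sh(v,w),m_v)$. A node is determined by its level, its text and its number $m$. A difference in length, in an integer or in the level of a letter is recorded in the shape. A difference in a letter of level at most $k$ shows in the equalities with $\xi$. A difference in a letter of level $k+1$ shows in the membership relations with $\xi$. In the same way, distinct $u$ yield distinct pairs $(\sh(w,u),m_u)$ when $k>1$. Now choose $m_w$ by \eqref{eq:alpha}, using $\sigma_{m_w}$ for the values $b(w,u)$ when $k=1$.
\end{proof}

\subsection{Pairs of towers}\label{sec:pairs}
Write $J^l=J_n(T_l)$ and $\Lambda^l=\Lambda_n(T_l)$, and let $\Lambda^0$ be the set of common symbols. Let $\mathcal J(T_1,T_2)$ be the structure on $J^1\cup J^2$ given by the two subsets, their two orders and the colors. A node lies in $J^1\cap J^2$ exactly when its address is common.

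\begin{lemma}\label{lem:pairs}\
\begin{enumerate}
\item The structures $\mathcal J(T_1,T_2)$ fall into finitely many isomorphism types.
\item Let $t\subseteq J^1\cup J^2$ be finite and $x\notin t$. The orbit of $x$ under the automorphisms of $\mathcal J(T_1,T_2)$ fixing $t$ pointwise contains a box.
\end{enumerate}
\end{lemma}
\begin{proof}
Define the \textbf{$l$-place} of $x\in J^l$ as follows. If the address of $x$ in $J^l$ is common, the place is the address. Otherwise the address begins with $\pi a$, where $\pi$ is common and $a$ is not. The place is then the finite word $\pi\mathbf a$, where $\mathbf a$ is the cut which $a$ realizes in $\Lambda^0$, under the order of $\Lambda^l$. No place is a proper initial segment of another, so the $l$-places are ordered lexicographically. The map from nodes to places is weakly increasing.

We need one observation.
\begin{enumerate}
\item[$(*)$] Between any two distinct $l$-places, and also below or above any one, lie all the extensions of some common word.
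\end{enumerate}
Suppose the two places begin with $\pi a$ and $\pi a'$, where $a<a'$. Then $\pi$ is common. If $a$ is a common symbol, use $\pi aN$ for a large integer $N$. If $a'$ is, use $\pi a'(-N)$. If both are cuts, a common symbol $c$ separates them, and we use $\pi c$. For the ends, use the one-symbol words $\pm N$.

We distinguish two cases, and in each we name an invariant with finitely many values. Between two structures with the same case and the same invariant we give a back-and-forth system. We check that, whenever a node $x$ is to be added to a map $p$ in the system, every node of some box is a legitimate image. This proves (1), and taking $p$ to be the identity on $t$ proves (2). Below, all boxes are taken in the target structure and have the color of $x$.

\smallskip
\emph{Case A: the orders of $\Lambda^1$ and $\Lambda^2$ disagree on $\Lambda^0$.} The invariant is the set of $l$ with $\Lambda^l\neq\Lambda^0$. The system consists of the finite partial isomorphisms which preserve equality and inequality of $l$-places, for $l=1,2$. In the target, fix common symbols $c,d$ with $c<d$ in $\Lambda^1$ and $d<c$ in $\Lambda^2$.

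If $x\in J^1\cap J^2$, then its $l$-place is new for both $l$. By $(*)$, choose a common word $\pi_l$ in the corresponding gap between the $l$-places of the range of $p$. Use $B(c,d,\pi_1,\pi_2)$. Its nodes lie in both orders, and their addresses begin with $\pi_1$ in the first and with $\pi_2$ in the second.

Suppose $x$ lies only in $J^l$. If its $l$-place is new, choose a common word $\pi$ in the corresponding gap and $a\in\Lambda^l\setminus\Lambda^0$, and use $B(\pi a)$. Otherwise $x$ is adjacent, among the nodes of $\dom p\cap J^l$, to a node $y$ with the same place. Use the box given by Remark~\ref{rem:adjacent} on the appropriate side of $p(y)$. For long $\rho$, its nodes lie only in $J^l$ and have the place of $p(y)$.

\smallskip
\emph{Case B: the two orders agree on $\Lambda^0$.} Now a common node has the same address in both towers. All the places, for both $l$, lie in one lexicographic order, and the proof of $(*)$ applies to any two of them. The \textbf{kind} of a place $\pi\mathbf a$ is the nonempty set of $l$ such that $\mathbf a$ is realized in $\Lambda^l$. The invariant is the set of kinds which occur. The system consists of the finite partial isomorphisms which also preserve the order of the places and their kinds.

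Suppose the place of $x$ is new. Choose a common word $\pi$ in the corresponding gap. If $x\in J^1\cap J^2$, use $B(\pi)$. If $x$ lies only in $J^l$, use $B(\pi a)$, where $a\in\Lambda^l\setminus\Lambda^0$ realizes a cut of the required kind.

Suppose the place of $x$ is that of some $y\in\dom p$. Then $x$ lies in only one $J^l$. If $y$ can be chosen in $J^l$, argue with Remark~\ref{rem:adjacent} as in Case A. Otherwise let $\pi\mathbf a$ be the place of $p(y)$. Its kind contains $l$, so some $a\in\Lambda^l$ realizes $\mathbf a$, and we use $B(\pi a)$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\begin{thm}\label{thm:reduction}
If $E$ detects level $n$, then there is a Borel homomorphism $\Phi_n$ from $L_n$ to $E$ which sends any two distinct towers with the same ordered levels below $n$ to distinct $E$-classes.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:main} from Theorem~\ref{thm:reduction}]
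Suppose $L_n\leq_BE^n$. By Shoenfield absoluteness the reduction remains one in every extension. There $\LO(E)$ gives $\LO(L_n)$, and hence $\LO(\FS{n})$ by Lemma~\ref{lem:basic}. In particular the two alternatives exclude each other.

Suppose the second alternative fails. For finite $k\leq n$, the set $H_k$ injects into $H_n$. So by Theorem~\ref{thm:model}, $E$ detects every finite level $k\leq n$. For finite $m\leq n$, the map
\[
T\mapsto\bigl(\Phi_k(T\restriction k)\bigr)_{1\leq k\leq m}
\]
reduces $L_m$ to $E^m$, since two distinct towers are separated at the first level where they differ. If $n=\omega$, the product of these maps reduces $L_\omega$ to $E^\omega$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:reduction}}
Let $s$, $f$, $C$ and $U$ be as in Section~\ref{sec:overlaps}.

\subsubsection*{Enumerations}
Apply Remark~\ref{rem:adjacent} and Lemma~\ref{lem:free}, one index at a time, to the tower whose levels are empty. We get a map $e$ from $s$ to nodes made of integers alone. It preserves levels, orders and the colors on $I_n$, and the values $b(e(i),e(j))$ meet the constraints of $U$. (Here and below, maps on indices are extended by the identity on $I_0$.) The required digits of the rows of level $1$ come from the strings $\sigma_m$, so $e$ does not depend on $M$. Its nodes belong to every tower, with the same order and the same bits.

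An \textbf{enumeration} of $T$ is a map $\varphi\supseteq e$ which restricts to an order isomorphism $I_k\to J_k(T)$ for each $k$ and preserves the colors on $I_n$. Put $g_\varphi(i,j)=b(\varphi i,\varphi j)$. Then $g_\varphi\in U$, and the points $g_\varphi$, as $\varphi$ ranges over the enumerations of $T$, form one $\Gamma_s$-orbit.

\subsubsection*{Countably many overlaps}
Let $T_1\neq T_2$ have the same ordered levels below $n$. Their sets of letters differ, so we may number them so that some $a\in\Lambda^1$ is not common. Each nonempty open interval of $J^1$ contains all nodes whose address begins with some word $\pi$. So it contains the boxes $B(\pi a)$ of both colors, and these are disjoint from $J^2$. Hence, for enumerations $\varphi_l$ of $T_l$, the partial map $\varphi_2^{-1}\varphi_1$ on $I_n$ is a proper overlap.

For such an overlap $\theta$, let $I^\theta$ be obtained from $I$ by replacing $I_n$ with two copies of it, each with its own order, glued along $\theta$. We identify $\Omega_\theta$ with the space of assignments to the bits of $I^\theta$. By Lemma~\ref{lem:pairs}(1), the structures $\mathcal J(T_1,T_2)$ with the nodes of $e(s\cap I_n)$ named have only countably many isomorphism types. So there is a countable set $\Theta$ of proper overlaps with the following property. For each pair as above, there are $\theta\in\Theta$ and an isomorphism, extending $e$, from $I^\theta$ onto
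\begin{equation}\label{eq:nodes}
J_1(T_1)\sqcup\dots\sqcup J_{n-1}(T_1)\sqcup\mathcal J(T_1,T_2).
\end{equation}
Such an isomorphism amounts to enumerations $\varphi_1,\varphi_2$ of the two towers, and it pulls $b$ back to the point $(g_{\varphi_1},g_{\varphi_2})$ of $\Omega_\theta$.

For $\theta\in\Theta$, use Lemma~\ref{lem:overlap} to fix a dense $G_\delta$ set $C_\theta\subseteq\Omega_\theta$, contained in $C^2$, such that $f(g_1)\nE f(g_2)$ for all $(g_1,g_2)\in C_\theta\cap U^2$. To cover the case $T_1=T_2$, add the identity to $\Theta$, with $I^{\mathrm{id}}=I$ and $C_{\mathrm{id}}=C$. Write each $C_\theta$ as the intersection of a countable family $\mathcal O_\theta$ of dense open sets.

\subsubsection*{The choice of $M$}
Let $\theta\in\Theta$ and $O\in\mathcal O_\theta$. Let $t\subseteq I^\theta$ be finite, and let $t_1$ be its part of level $1$. Let $O_t\subseteq(2^\omega)^{t_1}$ be the set of tuples of rows which, together with \emph{any} assignment to the finitely many bits in $t\times t$, extend to a point of $O$. For each such assignment the condition defines a projection of a dense open set. So $O_t$ is dense and open.

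By Mycielski's theorem \cite[19.1]{Kec95}, choose a Cantor set $M$ such that every injective tuple from $M$, after any finite changes, lies in all the sets $O_t$ of the same arity. This completes the definition of $b$.

\subsubsection*{Generic enumerations}
We claim that the isomorphism from $I^\theta$ onto \eqref{eq:nodes} can be chosen to pull $b$ back to a point of $C_\theta$. We build it as an increasing union of finite maps, starting with $e$, each of which extends to an isomorphism. Infinitely many steps are spent on making it total and onto. The others deal with the sets $O\in\mathcal O_\theta$.

Suppose the current map has domain $t$. By the choice of $M$, the rows it assigns to $t_1$ form a tuple in $O_t$. So some $g\in O$ agrees with all the bits determined so far. Finitely many bits of $g$ guarantee membership in $O$. Add their indices to the domain one at a time. The legitimate images of a new index include a box, by Remark~\ref{rem:adjacent} below level $n$ and by Lemma~\ref{lem:pairs}(2) at level $n$. By Lemma~\ref{lem:free}, the box contains a node whose bits with the nodes already used, and with the relevant members of $I_0$, are those of $g$. After these steps, every extension of the map pulls $b$ back into $O$. This proves the claim.

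\subsubsection*{The homomorphism}
Apply the claim with $T_1=T_2=T$, to get an enumeration $\varphi$ of $T$ with $g_\varphi\in C$. This can be done in a Borel way from a code for $T$. The code provides a listing of the nodes, with their orders and bits. The finite maps allowed are the extensions of $e$ which preserve levels, orders and the colors on $I_n$. At each step we take the first one which does the job. Let $\Phi_n$ send the code to $f(g_\varphi)$.

By \eqref{eq:hom}, the $E$-class of $f(g_\varphi)$ is the same for all enumerations $\varphi$ of $T$ with $g_\varphi\in C$. So $\Phi_n$ is a homomorphism. If $T_1\neq T_2$ have the same ordered levels below $n$, the claim gives enumerations with $(g_{\varphi_1},g_{\varphi_2})\in C_\theta\cap U^2$ for a proper $\theta$. Both points lie in $C$, and $f(g_{\varphi_1})\nE f(g_{\varphi_2})$. So $\Phi_n$ sends the two towers to distinct classes. \qed

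\end{document}
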